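\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tobs}{T_{\mathrm{obs}}}

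\title{Null controllability in arbitrarily small time of the heat equation on smooth almost-Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation on a closed almost-Riemannian surface, observed from a set at positive distance from a singular circle. For analytic coefficients, observability requires a positive minimal time at step two and is impossible at every higher step. We show that both obstructions can disappear for smooth coefficients: at steps two and three the standard models have arbitrarily small perturbations which are observable in every positive time. This answers a question of Boulard, Hayat and Tr\'elat. The range of steps is optimal. For all smooth structures the minimal time is positive at step four and infinite from step five on.
\end{abstract}

\section{Introduction}

Heat propagates with infinite speed. On a closed Riemannian manifold this has a strong counterpart in control theory: any initial temperature can be driven to zero, in any positive time, by acting on any non-empty open set~\cite{LR}. Hypoelliptic heat equations also propagate with infinite speed, but for them the second statement may fail.

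The simplest place to see this is an almost-Riemannian surface $M$. Locally the structure is given by two smooth bracket-generating vector fields $X_1,X_2$, which are declared orthonormal and become collinear on a singular set $\cZ$. A smooth positive density $\mu$ determines the sub-Laplacian $L=X_1^*X_1+X_2^*X_2$. The heat equation is called \textit{observable} from an open set $\omega$ in time $T$ if
\begin{equation}
\label{eq:obs}
\|e^{-TL}u\|^2_{L^2(M)}\leq C_T\int_0^T\|e^{-tL}u\|^2_{L^2(\omega)}\,dt,\qquad \forall u\in L^2(M).
\end{equation}
By duality this is the same as null controllability from $\omega$ in time $T$. The infimum of all such $T$ is the \textit{minimal time} $\Tobs(\omega)\in[0,+\infty]$.

Take $X_1=\p_x$ and $X_2=x^{r-1}\p_y$ on a rectangle, and let $\omega$ be a vertical strip away from the line $x=0$. The integer $r$ is called the step. There are three regimes, the last two of which were found by Beauchard, Cannarsa and Guglielmi~\cite{BCG}:
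\begin{enumerate}
\item If $r=1$, the operator is elliptic and $\Tobs(\omega)=0$;
\item If $r=2$, which is the Baouendi-Grushin case, then $0<\Tobs(\omega)<+\infty$;
\item If $r\geq 3$, then $\Tobs(\omega)=+\infty$.
\end{enumerate}
The obstruction comes from the ground state with frequency $m$ in $y$. Its eigenvalue is of order $|m|^{2/r}$, while its size on $\omega$ is $e^{-c|m|}$.

For operators with separated variables, exact minimal times and further obstructions were obtained in~\cite{BMM,Koenig,DK,BDE,DKR}, and Vanlaere~\cite{Vanlaere} treated surfaces on which the variables separate locally. Laurent and L\'eautaud~\cite{LL} proved tunneling estimates and approximate controllability for general analytic hypoelliptic operators. The closest work to ours is the recent article of Boulard, Hayat and Tr\'elat~\cite{BHT}, which does not assume separation of variables. Suppose that $\omega$ is at positive distance from a singular circle of step $r$, near which the structure and the density are analytic. They prove that $\Tobs(\omega)>0$ if $r=2$, with an exact formula for thin unobserved collars, and that $\Tobs(\omega)=+\infty$ if $r\geq3$. The latter result extends to coefficients of tangential Gevrey order $s<r/2$.

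It is natural to expect the same three regimes for smooth coefficients. At the end of Section~5 of~\cite{BHT} the following question is left open: \textit{can a smooth structure on a closed Baouendi-Grushin surface have $\Tobs(\omega)=0$ for a set $\omega$ at positive distance from an entire singular circle?} We show that it can, and that this happens even at step three. We call a singular circle \textit{rotational} if it has a collar in which the structure and the density do not depend on the angular variable (Definition~\ref{def:circle}). We write $\cE_\lambda$ for the span of the eigenfunctions of $L$ with eigenvalue at most $\lambda$.

\begin{theorem}
\label{thm:main}
Let $r\in\{2,3\}$ and $s>r/2$. Consider a closed almost-Riemannian surface $M$ with a smooth density $\mu$, whose singular set $\cZ$ is a finite union of rotational circles of step at most $r$. There is a real function $h\in C^\infty(M)$ with $|h|\leq 1/2$, supported in the collars, Gevrey of order $s$ in the collar coordinates and vanishing to infinite order on $\cZ$, with the following property. Let $0<\eta\leq1$ and let $L$ be the sub-Laplacian obtained in either of two ways:
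\begin{enumerate}
\item the structure is kept and $\mu$ is replaced by $(1+\eta h)\mu$;
\item the density is kept and the orthonormal frames are multiplied by $\sqrt{1+\eta h}$.
\end{enumerate}
Then there is $\beta<1$ such that every open set $\omega$ which meets each connected component of $M\setminus\cZ$ satisfies
\begin{equation}
\label{eq:spectral}
\|u\|_{L^2(M)}\leq Ce^{C\lambda^\beta}\|u\|_{L^2(\omega)},\qquad \forall\lambda\geq1,\quad\forall u\in\cE_\lambda,
\end{equation}
for some $C>0$. In particular $\Tobs(\omega)=0$.
\end{theorem}

\begin{example}
\label{ex:torus}
On the torus $(\R/2\pi\Z)^2$ with density $dx\,dy$ consider
$$
-\p_x^2-(1-\cos x)^{r-1}\p_y^2,\qquad r\in\{2,3\}.
$$
The singular set is one rotational circle of step $r$, and its complement is connected. So the perturbed equations are null controllable in every positive time from \textit{every} non-empty open set.
\end{example}

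By the results of~\cite{BHT} quoted above, the Gevrey threshold $r/2$ cannot be lowered. Our second theorem shows that the restriction $r\leq3$ is necessary too. It requires no symmetry and no regularity beyond smoothness.

\begin{theorem}
\label{thm:obstruction}
Consider a closed almost-Riemannian surface with a smooth density and a singular circle $\cZ_0$ of step $r$. Let $\omega$ be an open set with $\overline\omega\cap\cZ_0=\emptyset$. If $r=4$, then $\Tobs(\omega)>0$. If $r\geq5$, then $\Tobs(\omega)=+\infty$.
\end{theorem}

\begin{corollary}
Let $r\geq 2$. A smooth closed almost-Riemannian surface can have zero minimal time from a set at positive distance from a singular circle of step $r$ if, and only if, $r\leq3$.
\end{corollary}

The proof of Theorem~\ref{thm:main} has three steps:
\begin{enumerate}
\item Choose a sparse set of angular frequencies which avoids the resonances of the unperturbed operator, and build $h$ from it;
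\item Reduce~\eqref{eq:spectral} to the left invertibility of $L-A$ on vector-valued functions supported in a collar, where $A$ is an arbitrary matrix of norm at most $\lambda$;
\item Prove this left invertibility with a loss $e^{\lambda^\beta}$.
\end{enumerate}

Section~\ref{sec:geom} recalls the definitions and two results on the Lebeau-Robbiano method. In Section~\ref{sec:1D} we explain the mechanism, study the one-dimensional model operators and choose the frequencies. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:obstruction} is proved in Section~\ref{sec:obstruction}, which can be read directly after Section~\ref{sec:geom}. Section~\ref{sec:final} discusses what remains open.

\section{Almost-Riemannian geometry and spectral inequalities}
\label{sec:geom}

An \textit{almost-Riemannian structure} on a closed connected surface $M$ is a Euclidean bundle of rank two together with a smooth bundle map to $TM$, which is bijective on a dense set and whose image is bracket-generating~\cite{ABS}. The singular set $\cZ$ consists of the points where the map is not bijective. Images $X_1,X_2$ of local orthonormal frames are again called orthonormal frames. The horizontal gradient is $\nabla u=(X_1u)X_1+(X_2u)X_2$, and $|\nabla u|^2=|X_1u|^2+|X_2u|^2$. Densities are always smooth and positive, also across $\cZ$. The operator $L=-\dive_\mu\nabla$ is non-negative and self-adjoint. By H\"ormander's theorem~\cite{Hormander} it has discrete spectrum and smooth eigenfunctions. We write $\|\cdot\|_\Omega$ for the $L^2$-norm on a set $\Omega$, and $\T=\R/2\pi\Z$.

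\begin{definition}
\label{def:circle}
A \textit{singular circle of step} $r\geq2$ is a curve $\{x=0\}$ in a collar $[-x_0,x_0]\times\T\subset M$ which carries an orthonormal frame
$$
X_1=\p_x,\qquad X_2=f\p_y,\qquad f=x^{r-1}\tilde f,
$$
with $\tilde f$ smooth and positive. It is \textit{rotational} if, moreover, $f=f(x)$ and $\mu=\varrho(x)\,dx\,dy$.
\end{definition}

Every two-sided embedded singular circle of rank one and constant bracket step has such a collar~\cite[Section~3]{BHT}. We use the following two known results.

\begin{theorem}[\cite{LR}, see also \cite{LRL}]
\label{thm:interp}
Let $\Omega\Subset M\setminus\cZ$ be open and connected, let $\cK\subset\Omega$ be compact and let $\omega\subset\Omega$ be open and non-empty. There are $C>0$ and $\vartheta\in(0,1)$ such that every smooth solution of $\p_z^2\Phi=L\Phi$ on $[0,3]\times\Omega$ with $\Phi|_{z=0}=0$ satisfies
$$
\|\Phi\|_{H^1((1,2)\times\cK)}\leq C\|\Phi\|_{H^1((0,3)\times\Omega)}^{1-\vartheta}\,\|\p_z\Phi|_{z=0}\|_\omega^\vartheta.
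$$
\end{theorem}

\begin{theorem}[\cite{Miller}, {\cite[Theorem 2.1]{BPS}}]
\label{thm:LR}
If~\eqref{eq:spectral} holds with $0<\beta<1$, then~\eqref{eq:obs} holds for every $T>0$ with $C_T=C\exp(CT^{-\beta/(1-\beta)})$.
\end{theorem}

In both proofs we turn a sum of eigenfunctions into a solution of a local equation. Given $u\in\cE_\lambda$, define
\begin{equation}
\label{eq:U}
U=(U_j)_{j\geq0},\qquad U_j=(L/2\lambda)^ju.
\end{equation}
The function $U$ takes values in the finite-dimensional subspace of $\ell^2$ spanned by the sequences $((\lambda_i/2\lambda)^j)_{j\geq0}$, where $\lambda_i\leq\lambda$ are the eigenvalues of $L$. This subspace is invariant under the left shift. If $A$ is $2\lambda$ times the shift, then
\begin{equation}
\label{eq:system}
LU=AU,\qquad\|A\|\leq2\lambda,\qquad\sum_{j\geq J}\|U_j\|_M^2\leq2\cdot4^{-J}\|u\|_M^2\quad\forall J\geq 0.
\end{equation}
Pairing the equation with $\zeta^2U$ for a real Lipschitz function $\zeta$ gives the Caccioppoli inequality
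\begin{equation}
\label{eq:cacc}
\int\zeta^2|\nabla U|^2\,d\mu\leq4\int(\lambda\zeta^2+|\nabla\zeta|^2)|U|^2\,d\mu.
\end{equation}

\section{Outline of the method and the 1D model operators}
\label{sec:1D}

Consider one rotational circle with collar $\cC=(-x_0,x_0)\times\T$. Write its step as $k+1$, where $k\in\{1,2\}$, and put $a=(k+1)/2$. The unperturbed operator $L_0$ acts on $v(x)e^{imy}$ through
$$
H_m=-\varrho^{-1}\p_x\varrho\,\p_x+m^2f(x)^2.
$$
At energy $\lambda$ the frequencies $m$ go up to order $\lambda^a$, and only frequencies much smaller than $\lambda$ cross the collar at an acceptable cost. A term $\cos(qy)$ in the coefficients transfers a part of the mode $m$ to the frequencies $m\pm q$. For a coefficient of Gevrey order $s>a$, this part can be as large as $e^{-q^{1/s}}$, which is $e^{-o(\lambda)}$. Thus each single mode can be made visible in some low frequency $n$.

The difficulty is that contributions of different modes to the same frequency $n$ may cancel. We therefore take $q$ from a sparse set, so that each $n$ receives few modes. We then choose $n$ so that a prescribed mode is not in resonance with the other ones received by $n$. A polynomial of low degree in the spectral parameter isolates this mode, in the spirit of the moment method~\cite{FR}.

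\subsection{Parameters}

Given $s>a$, choose $p>3k-1$ such that the numbers
$$
\nu=p+k+1,\qquad\sigma=p/\nu
$$
satisfy $a<1/\sigma<s$. For $k=1$ any large $p$ will do, and for $k=2$ we take $p<6$ close to $6$. For a small $\delta>0$ and a large integer $\lambda$ put
\begin{gather*}
R=\lfloor\lambda^{1-3\delta}\rfloor,\qquad P=\lambda^{(1-2\delta)\sigma},\qquad\tau=\lambda^{1-\delta},\qquad K=(\lambda^a/R)^{1/k},\\
x_1=P^{-1/p},\qquad x_2=\lambda^{-a/\nu},\qquad x_3=\lambda^{-1/p}.
\end{gather*}
The flat function
$$
\eps(x)=e^{-|x|^{-p}}
$$
takes the values $e^{-P}$, $e^{-\lambda^{a\sigma}}$, $e^{-\lambda}$ at $x_1$, $x_2$, $x_3$.

We write $X\ll Y$ if $X\leq\lambda^{-c}Y$ for some $c>0$ and all large $\lambda$. Since $a\sigma<1$ and $x_1^{k+1}=P\lambda^{2\delta-1}$, we have
\begin{equation}
\label{eq:S1}
x_3\ll x_2\ll x_1,\qquad P\ll\lambda^{a\sigma},\qquad Rx_1^{k+1}\ll P\ll\tau x_1^{k+1}.
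\end{equation}
We fix $\delta$ so small that also
\begin{gather}
\sqrt\lambda\ll P,\qquad\lambda^{a\sigma}\ll R,\qquad\sqrt\lambda\ll Rx_3^k,\label{eq:S2}\\
\lambda x_1^{-2k}\ll\tau^{3/2},\qquad x_1^{-k-1}\ll\tau^{1/2},\label{eq:S3}\\
K^2\ll P,\qquad KR^{1-\sigma}\ll P,\qquad K\ll R^\sigma.\label{eq:S4}
\end{gather}
This is possible because the corresponding inequalities between exponents are strict at $\delta=0$. Indeed, \eqref{eq:S2} follows from $1/2<\sigma<1/a$ and $p>2k$, and~\eqref{eq:S3} follows from $\nu>4k$. In~\eqref{eq:S4} we have $K=1$ and $\sigma>1/2$ for $k=1$, and $K=\lambda^{1/4}$ and $\sigma>5/8$ for $k=2$.

From now on $\lambda$ is assumed to be sufficiently large. Constants $c,C>0$ may change from line to line. They do not depend on $\lambda$, on the frequencies, or on the dimension of the Hilbert spaces in which our functions take values.

\subsection{Estimates for the model operators}

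\begin{lemma}
\label{lem:ode}
Let $B$ be an operator on a Hilbert space with $\|B\|\leq4\lambda$, and let $(H_m-B)v=g$ on $[-X,X]\subset[-x_0,x_0]$. Put $\kappa=|m|X^k+\sqrt\lambda$. Then for all $x,x'\in[-X,X]$
$$
\kappa|v(x)|+|v'(x)|\leq Ce^{C\kappa X}\left(\kappa|v(x')|+|v'(x')|+\|g\|_{L^1(-X,X)}\right).
$$
\end{lemma}

\begin{proof}
The pair $(\kappa v,\varrho v')$ solves a first order system whose matrix has norm at most $C\kappa$. Apply Gronwall's inequality.
\end{proof}

Let $E_{m,1}<E_{m,2}<\dots$ be the Dirichlet eigenvalues of $H_m$ on $(-x_0,x_0)$, and let $\phi_{m,l}$ be real eigenfunctions normalised in $L^2(\varrho\,dx)$. We use a single index $\alpha=(m,l)$. The modes that have to be made visible are indexed by
$$
I=\{(m,l)\,:\,|m|>3R,\ E_{m,l}\leq2\lambda\}.
$$
By~\eqref{eq:S2},
\begin{equation}
\label{eq:forbidden}
m^2f(x)^2-2\lambda\geq\tfrac12m^2f(x)^2\qquad\text{for }|m|\geq R,\quad x_3\leq|x|\leq x_0.
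\end{equation}

\begin{lemma}
\label{lem:spec}
The following statements hold.
\begin{enumerate}
\item If $m\neq0$ and $E_{m,l}\leq2\lambda$, then $l\leq C(\lambda^a/|m|)^{1/k}$, and so $|m|\leq C\lambda^a$. In particular $l\leq CK$ for $(m,l)\in I$, and $\#I\leq\lambda^2$.
\item If $0<|m|<|m'|$ and $E_{m',l}\leq2\lambda$, then $E_{m',l}-E_{m,l}\geq c\lambda^{-k}$.
\item If $(m,l),(m,l')\in I$ and $l\neq l'$, then $|E_{m,l}-E_{m,l'}|\geq\lambda^{-C}e^{-CK}$.
\item If $(m,l)\in I$, then $\phi=\phi_{m,l}$ does not vanish on $[x_3,x_1]$, and there
$$
c|m|x^k\leq-\phi'/\phi\leq C|m|.
$$
The symmetric statement holds on $[-x_1,-x_3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a normalised linear combination of eigenfunctions of $H_m$ with eigenvalues at most $2\lambda$. Then $\int(|v'|^2+m^2f^2|v|^2)\varrho\,dx\leq2\lambda$. Hence $\sup|v|^2\leq C\sqrt\lambda$, and at least half of the mass of $v$ lies in $|x|\leq\ell=C(\sqrt\lambda/|m|)^{1/k}$. The first bound holds for all such $v$, so it gives $\sum\phi_{m,l}(x)^2\leq C\sqrt\lambda$, where the sum runs over $E_{m,l}\leq2\lambda$. Integrating over $|x|\leq\ell$ shows that there are at most $C\sqrt\lambda\,\ell$ such eigenvalues. This proves the first statement.

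The bound on $\sup|v|$ also shows that at most half of the mass lies in $|x|\leq c/\sqrt\lambda$. Thus $\int f^2|v|^2\varrho\,dx\geq c\lambda^{-k}$. For $v=\phi_{m,l}$ this integral is the derivative of $E_{m,l}$ with respect to the real parameter $m^2$. The second statement follows.

Let $d=|E_{m,l}-E_{m,l'}|$. We may assume that $d\leq1$. The Wronskian of the two eigenfunctions vanishes at $x_0$, so at $0$ it is at most $Cd$. Hence some normalised combination $v$ of them has $|v(0)|+|v'(0)|\leq C\sqrt d$. It also satisfies $\|(H_m-E_{m,l})v\|\leq d$. Lemma~\ref{lem:ode} with $X=\ell$, for which $\kappa X\leq CK$, gives $1/2\leq\lambda^Ce^{CK}d$. This is the third statement.

Finally, by~\eqref{eq:forbidden} and the Dirichlet condition we can choose the sign of $\phi$ so that $\phi>0$ and $\phi'<0$ on $[x_3,x_0)$. The function $b=-\varrho\phi'/\phi$ is positive and finite there, tends to $+\infty$ at $x_0$ and solves
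$$
b'=b^2/\varrho-\varrho(m^2f^2-E_{m,l}).
$$
If $b<c|m|x^k$ at some point, with $c$ small, then $b$ decreases from that point on. If $b>C|m|$ at some point $x\leq x_1$, with $C$ large, then $b'\geq b^2/(2\varrho)$ from that point on and $b$ blows up before $x_0$. Both are impossible.
\end{proof}

\subsection{Choice of the frequencies}

\begin{lemma}
\label{lem:freq}
There are disjoint sets $S_+,S_-\subset\N$, with union $S$, which have the following property. For every large integer $\lambda$, every $\alpha=(m,l)\in I$ and each sign $\pm$ there is an integer $n$ such that:
\begin{enumerate}
\item $R\leq|n|\leq2R$, $nm<0$ and $|n-m|\in S_\pm$;
\item the set $I'=\{(m',l')\in I\setminus\{\alpha\}\,:\,|n-m'|\in S\}$ has at most $CKR^{1-\sigma}$ elements;
\item $|E_{m',l'}-E_\alpha|\geq\lambda^{-3}$ for all $(m',l')\in I'$ with $m'\neq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\N$ into the blocks $B_j=\N\cap[j^{1/(1-\sigma)},(j+1)^{1/(1-\sigma)})$, $j\geq1$. The size of the block containing $q$ is comparable to $q^\sigma$. Choose $q_j\in B_j$ uniformly and independently at random. Let $S_+$ consist of the $q_j$ with even $j$, and $S_-$ of those with odd $j$.

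The second property holds for every outcome and every $|n|\leq2R$. Indeed, $S$ has at most $X^{1-\sigma}$ elements up to $X$. We sum over the dyadic ranges $X<|m'|\leq2X$ with $X\geq3R$. Since $1-\sigma<1/k$, Lemma~\ref{lem:spec}(1) gives
$$
\#I'\leq C\sum_XX^{1-\sigma}(\lambda^a/X)^{1/k}\leq CKR^{1-\sigma}.
$$

Now fix $\lambda$, $\alpha$ and the sign. By symmetry we may assume that $m>0$. Let $\cR$ be the set of $m'\neq m$ such that $|E_{m',l'}-E_\alpha|<\lambda^{-3}$ for some $(m',l')\in I$. By Lemma~\ref{lem:spec}(2) each $l'$ allows at most one value of $|m'|$. Hence $\#\cR\leq CK$.

Let $b$ be a fixed positive integer, to be chosen below. Since $m\leq C\lambda^a$ and $\lambda^{a\sigma}\ll R$, the interval $[m+R,m+2R]$ contains $3b$ entire blocks of the required parity. Fix such blocks. Each of them gives a candidate $n=m-q_j$ with the first property. If this candidate violates the third property, then
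\begin{equation}
\label{eq:witness}
|m-q_j-m'|=q_i\qquad\text{for some }m'\in\cR\text{ and some }i.
\end{equation}
We then call $i$ a witness for $j$.

Suppose that all $3b$ candidates fail, and choose one witness for each. Form a graph on the $3b$ indices by joining an index to its witness whenever the witness is another of these indices. No subgraph has more edges than vertices. So every subgraph has a vertex of degree at most two, and the graph is $3$-colourable. Therefore there is a set $\Gamma$ of $b$ indices such that each $j\in\Gamma$ has a witness $i$ with $i=j$ or $i\notin\Gamma$.

We estimate the probability of this event for a fixed $\Gamma$, conditionally on $(q_i)_{i\notin\Gamma}$. The conditions for different $j\in\Gamma$ are then independent. Fix $j\in\Gamma$ and $m'\in\cR$. As $q_j$ runs through $B_j$, the number $|m-q_j-m'|$ runs injectively through an interval contained in $[R,+\infty)$, because $|m-q_j|\leq2R$ and $|m'|>3R$. This interval meets at most $2+CR^{-\sigma}\#B_j$ blocks, and each block contains one $q_i$. Equation~\eqref{eq:witness} with $i=j$ holds for at most one further value of $q_j$, since $m'\neq m$. As $\#B_j\geq cR^\sigma$, the condition for $j$ has probability at most $CKR^{-\sigma}$. By~\eqref{eq:S4} this is at most $\lambda^{-c}$, with $c$ independent of $b$.

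Thus all candidates fail with probability at most $2^{3b}\lambda^{-cb}$. Take $b\geq4/c$ and sum over the signs, over the at most $\lambda^2$ indices $\alpha$ and over $\lambda$. The series converges, so by the Borel-Cantelli lemma almost every outcome has the required property.
\end{proof}

\section{Observability in every positive time at steps two and three}
\label{sec:main}

\subsection{The perturbation and reduction to a collar}

We fix sets $S_\pm$ as in Lemma~\ref{lem:freq}. Let $\chi:\R\to[0,1]$ be a function of Gevrey order $1+1/p$ which is supported in $[-1,1]$ and equals one on $[-1/2,1/2]$. In the collar we define
\begin{equation}
\label{eq:h}
h(x,y)=\sum_{q\in S}h_q(x)\cos(qy),\qquad h_q(x)=\eps(x)\,\chi\big(q^{1/(sp)}x\big)\,\mathbf 1_{\{\pm x>0\}}\quad\text{for }q\in S_\pm.
\end{equation}
On the support of $h_q$ we have $|x|^{-p}\geq q^{1/s}$. Cauchy's estimates give $|\eps^{(j)}(x)|\leq j!(C/|x|)^j\eps(x)^{1/2}$. Hence each $h_q$ is smooth and flat at zero, and on its support
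$$
|h_q^{(j)}(x)|\leq C^{j+1}j!^{1+1/p}|x|^{-j}\eps(x)^{1/2}\leq C^{j+1}j!^{1+2/p}e^{-q^{1/s}/4}.
$$
We have $1+2/p\leq1/\sigma<s$ and $\sum_qq^ie^{-q^{1/s}/4}\leq C^{i+1}i!^s$. So $h$ is Gevrey of order $s$ and flat on $x=0$. Only the terms with $q\leq|x|^{-sp}$ contribute at a given $x$, and therefore
\begin{equation}
\label{eq:hbound}
|h|+|\nabla h|\leq C|x|^{-C}\eps(x).
\end{equation}
Removing finitely many elements of $S$ does not affect Lemma~\ref{lem:freq}. We may thus assume that $|h|\leq1/2$ and that $h$ is supported in $|x|\leq x_0/2$. If there are several circles, we take disjoint collars and carry out the construction in each of them, with its own parameters.

The two operators in Theorem~\ref{thm:main} are
\begin{equation}
\label{eq:L}
L=-\frac1{1+\theta\eta h}\dive_\mu\big((1+\eta h)\nabla\,\cdot\,\big)
\end{equation}
with $\theta=1$ and $\theta=0$ respectively. Here $\nabla$ and $\mu$ are the unperturbed objects. The perturbed and unperturbed norms are equivalent. We fix $\eta$ and $\theta$ and allow the constants to depend on them.

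\begin{proposition}
\label{prop:main}
Let $\lambda$ be a sufficiently large integer. For every finite-dimensional Hilbert space $\cH$ and every operator $A$ on $\cH$ with $\|A\|\leq\lambda$,
$$
\|W\|_{\cC}\leq\exp(\lambda^{1-\delta/2})\,\|(L-A)W\|_{\cC},\qquad\forall W\in C_c^\infty(\cC;\cH).
$$
\end{proposition}

We first deduce the theorem, and prove the proposition in the next subsection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_0\in(1/2,1)$ be the largest of the numbers $1-\delta/2$ attached to the circles. It is enough to prove~\eqref{eq:spectral} for large integers $\lambda$. Let $u\in\cE_\lambda$ with $\|u\|_M=1$, and define $U$ by~\eqref{eq:U}. Let $\cK$ be the complement in $M$ of the smaller collars $|x|<x_0/4$. In each collar take a cutoff $\zeta$ which equals one on $|x|\leq x_0/2$. We apply Proposition~\ref{prop:main}, with $2\lambda$ in place of $\lambda$, to $\zeta U$, and estimate $[L,\zeta]U$ by~\eqref{eq:cacc}. This gives
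\begin{equation}
\label{eq:toK}
1\leq\|U\|_M\leq e^{C_1\lambda^{\beta_0}}\|U\|_{\cK}.
\end{equation}

The function $\Phi(z)=L^{-1/2}\sinh(z\sqrt L)u$ is entire in $z$. For $|z|\leq4$ the norms of $\Phi$, $\p_z\Phi$ and $\nabla\Phi$ are at most $e^{C\sqrt\lambda}$. Theorem~\ref{thm:interp}, applied in each component of $M\setminus\cZ$, gives $\|\Phi(z)\|_\cK\leq e^{C\sqrt\lambda}\|u\|_\omega^\vartheta$ for $z\in[1,2]$. Since $\log\|\Phi(z)\|_\cK$ is subharmonic, the two-constants theorem gives the same bound on $|z|\leq1/2$ with a smaller $\vartheta>0$. We have $L^ju=\p_z^{2j+1}\Phi(0)$. So Cauchy's estimates for $j<J$ and~\eqref{eq:system} for $j\geq J$ yield
$$
\|U\|_\cK\leq e^{CJ\log J+C\sqrt\lambda}\|u\|_\omega^\vartheta+2^{1-J},\qquad\forall J\geq2.
$$
Take $J=\lceil2C_1\lambda^{\beta_0}\rceil+2$ and substitute into~\eqref{eq:toK}. The last term is absorbed, and we obtain $\|u\|_\omega\geq\exp(-C\lambda^{\beta_0}\log\lambda)$. This is~\eqref{eq:spectral} for any $\beta\in(\beta_0,1)$. Theorem~\ref{thm:LR} now gives $\Tobs(\omega)=0$.
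\end{proof}

\subsection{Left invertibility in the collar}

We prove Proposition~\ref{prop:main} by contradiction. In this subsection norms are taken with respect to $\mu$, and over the whole collar unless a set is indicated. Assume that
$$
\|W\|=1,\qquad G=(L-A)W,\qquad\|G\|\leq\exp(-\lambda^{1-\delta/2}).
$$
Write $DW=(|W|^2+|\nabla W|^2)^{1/2}$. Pairing the equation with $W$ gives $\|DW\|\leq C\sqrt\lambda$. By~\eqref{eq:L} the function $F=(L_0-A)W$ satisfies
\begin{align}
F&=\eta\dive_\mu(h\nabla W)+\theta\eta hAW+(1+\theta\eta h)G,\label{eq:weak}\\
(1+\eta h)F&=\eta\nabla h\cdot\nabla W+(\theta-1)\eta hAW+(1+\theta\eta h)G.\label{eq:strong}
\end{align}

We measure everything against the weighted norm
$$
\cN=\|\eps\,DW\|>0.
$$
A quantity is called \textit{negligible} if it is bounded by $e^{-P+o(P)}\cN$, where $o(P)$ refers to $\lambda\to\infty$ and is uniform in $\cH$, $A$, $W$ and the frequencies. This property is preserved under multiplication by $e^{o(P)}$, and in particular by powers of $\lambda$. We will show that $\cN$ itself is negligible, which is absurd for large $\lambda$.

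The functions $e_\alpha=(2\pi)^{-1/2}\phi_{m,l}(x)e^{imy}$ form an orthonormal basis. Write $W=\sum e_\alpha w_\alpha$ with $w_\alpha\in\cH$. Then
\begin{equation}
\label{eq:modes}
\sum_\alpha|(E_\alpha-A)w_\alpha|^2=\|F\|^2,\qquad\text{and hence}\qquad\sum_{E_\alpha>2\lambda}(1+E_\alpha)|w_\alpha|^2\leq C\|F\|^2.
\end{equation}
Let $\Pi_Q$ be the projection to the frequencies $|m|\leq Q$. We apply Lemma~\ref{lem:ode} to each Fourier coefficient and average over $x'\in[X/2,X]$. If $Q$ and $1/X$ are bounded by a power of $\lambda$, this gives
\begin{equation}
\label{eq:inward}
\|D\Pi_QW\|_{\{|x|\leq X\}}\leq\lambda^Ce^{C(QX^{k+1}+\sqrt\lambda)}\left(\|DW\|_{\{|x|\geq X/2\}}+\|F\|\right).
\end{equation}

\begin{lemma}
\label{lem:N}
We have $\cN\geq\exp(-C\lambda^{a\sigma})$ and $\|F\|\leq\lambda^C\cN$.
\end{lemma}

\begin{proof}
We use~\eqref{eq:strong} and~\eqref{eq:hbound} separately on $|x|\geq x_3$ and on $|x|\leq x_3$, and obtain
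\begin{equation}
\label{eq:F}
\|F\|\leq\lambda^C\cN+\lambda^Ce^{-\lambda}+C\|G\|\leq\lambda^C\cN+C\exp(-\lambda^{1-\delta/2}).
\end{equation}
Take $Q=C\lambda^a$ with the constant of Lemma~\ref{lem:spec}(1). Then $\|W-\Pi_QW\|\leq C\|F\|$ by~\eqref{eq:modes}. Take $X=2x_2$ in~\eqref{eq:inward}. We have $QX^{k+1}=C\lambda^{a\sigma}$ and $\|DW\|_{\{|x|\geq x_2\}}\leq e^{\lambda^{a\sigma}}\cN$. Therefore
$$
1=\|W\|\leq\exp(C\lambda^{a\sigma})(\cN+\|F\|).
$$
Since $\lambda^{a\sigma}\ll\lambda^{1-\delta/2}$, this inequality and~\eqref{eq:F} give the first claim. The second then follows from~\eqref{eq:F}.
\end{proof}

In particular $e^{-\lambda}$ and $e^{C\tau}\|G\|$ are negligible. Next we treat the part of the collar where the perturbation is comparatively large. There we only use that $h$ is bounded in $C^1$.

\begin{lemma}
\label{lem:outer}
The norm $\|DW\|_{\{|x|\geq x_1\}}$ is negligible.
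\end{lemma}

\begin{proof}
The two sides are treated in the same way, so let $x>0$. Introduce $t=\int_0^xf$, which is comparable to $x^{k+1}$. Let $\nabla_e$ and $\Delta_e$ be the Euclidean gradient and Laplacian in $(t,y)$. Then $|\nabla W|=f|\nabla_eW|$ and $-L_0=f^2\Delta_e+\varrho^{-1}(\varrho f)'\p_t$. So~\eqref{eq:strong} implies
\begin{equation}
\label{eq:diffineq}
|\Delta_eW|\leq Cx^{-2k}(|G|+\lambda|W|)+Cx^{-k-1}|\nabla_eW|.
\end{equation}

Put $\varphi=\tau(t+t^2)$. For $g\in C_c^\infty((0,\infty);\cH)$ and real $m$, integration by parts gives
$$
\int e^{2\varphi}|g'+mg|^2\,dt=\int|(e^\varphi g)'|^2\,dt+\int\big((\varphi'-m)^2+\varphi''\big)e^{2\varphi}|g|^2\,dt.
$$
We use this identity with $\varphi''=2\tau$ for each factor of $\p_t^2-m^2=(\p_t\pm m)(\p_t\mp m)$ and average over the two signs. We then use it with $m=0$ and $\varphi'\geq\tau$. Summing over the Fourier modes, we find for compactly supported $v$
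$$
\int e^{2\varphi}|\Delta_ev|^2\,dt\,dy\geq2\tau\int e^{2\varphi}|\nabla_ev|^2\,dt\,dy\geq2\tau^3\int e^{2\varphi}|v|^2\,dt\,dy.
$$

Apply this to $v=\zeta W$, where the cutoff $\zeta$ vanishes for $x\leq x_1/4$ and equals one for $x\geq x_1/2$. By~\eqref{eq:S3} the terms of~\eqref{eq:diffineq} which contain $W$ and $\nabla_eW$ are absorbed. The weight $\varphi$ increases by at least $c\tau x_1^{k+1}$ between $x=x_1/2$ and $x=x_1$. Returning to the variable $x$ costs a power of $\lambda$. Hence
$$
\|DW\|_{\{x\geq x_1\}}\leq\lambda^C\left(e^{C\tau}\|G\|+e^{-c\tau x_1^{k+1}}\|DW\|_{\{x_1/4\leq x\leq x_1/2\}}\right).
$$
The last norm is at most $e^{4^pP}\cN$, and $P\ll\tau x_1^{k+1}$. So both terms are negligible.
\end{proof}

Put $\Sigma_\pm=\{x_3\leq\pm x\leq x_1\}$, $\Sigma=\Sigma_+\cup\Sigma_-$ and $W_I=\sum_{\alpha\in I}e_\alpha w_\alpha$.

\begin{lemma}
\label{lem:rest}
The norms $\|\eps\,DW\|_{\cC\setminus\Sigma}$ and $\|\eps\,D(W-W_I)\|_\Sigma$ are negligible.
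\end{lemma}

\begin{proof}
For the first norm use Lemma~\ref{lem:outer} on $|x|\geq x_1$, and $\eps\leq e^{-\lambda}$ on $|x|\leq x_3$. The difference $W-W_I$ is the sum of $\Pi_{3R}W$ and of modes with $E_\alpha>2\lambda$. We bound the former by~\eqref{eq:inward} with $X=2x_1$, noting that $Rx_1^{k+1}+\sqrt\lambda\ll P$, and the latter by~\eqref{eq:modes}. Together with Lemmas~\ref{lem:N} and~\ref{lem:outer} this gives $\|D(W-W_I)\|_\Sigma\leq e^{o(P)}\cN$. Finally $\eps\leq e^{-P}$ on $\Sigma$.
\end{proof}

The remaining modes are the ones for which $h$ was designed.

\begin{lemma}
\label{lem:mode}
For every $\alpha\in I$ and each sign, the quantity $\|\eps\,De_\alpha\|_{\Sigma_\pm}|w_\alpha|$ is negligible.
\end{lemma}

\begin{proof}
We treat $\Sigma_+$. The other case follows by replacing $x$ with $-x$ and $S_+$ with $S_-$. Let $\alpha=(m,l)$, and take $n$ and $I'$ from Lemma~\ref{lem:freq}.

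We will use the following consequence of Cauchy's formula. If $g$ is entire and $|g|\leq B$ on the disc $|z|\leq4\lambda$, then
\begin{equation}
\label{eq:calculus}
\|g(A)\|\leq2B,\qquad|g(A)w_{\alpha'}-g(E_{\alpha'})w_{\alpha'}|\leq2B\|F\|\quad\forall\alpha'\in I.
\end{equation}
The second bound follows from the first, applied to $(g(z)-g(E_{\alpha'}))/(z-E_{\alpha'})$, and from~\eqref{eq:modes}.

\medskip
\textit{Step 1: a relation in the frequency $n$.} Let $\psi(x,z)$ solve $(H_n-z)\psi=0$ with $\psi=1$ and $\psi'=0$ at $x=x_3$. It is entire in $z$. By Lemma~\ref{lem:ode}, $|\psi|+|\psi'|\leq e^{o(P)}$ for $|x|\leq2x_1$ and $|z|\leq4\lambda$. Put $\Psi_z=\psi(x,z)e^{-iny}$, and let $\Psi_A$ be the operator-valued function obtained by substituting $A$ for $z$. It commutes with $A$ and solves $(L_0-A)\Psi_A=0$. Moreover $\Psi_A$ and $\nabla\Psi_A$ are bounded by $e^{o(P)}$ on $|x|\leq2x_1$.

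Let $\zeta(x)=\chi(x/(2x_1))$, which equals one on $|x|\leq x_1$. Integration by parts gives
$$
\int\zeta\Psi_AF\,d\mu=\int([L_0,\zeta]\Psi_A)W\,d\mu,
$$
and the right hand side is negligible by Lemma~\ref{lem:outer}. We insert~\eqref{eq:weak} on the left and integrate by parts again. It follows that
$$
\int h\,\big(\theta\zeta A\Psi_AW-\nabla(\zeta\Psi_A)\cdot\nabla W\big)\,d\mu
$$
is negligible. By~\eqref{eq:hbound} we have $|h|\leq\lambda^C(\eps+e^{-\lambda})$. So by Lemma~\ref{lem:rest} we may restrict the integral to $\Sigma$ and replace $W$ with $W_I$. We conclude that
\begin{equation}
\label{eq:relation}
\sum_{\alpha'\in I}c_{\alpha'}(A)w_{\alpha'}\ \text{ is negligible},\qquad c_{\alpha'}(z)=\int_\Sigma h\,(\theta z\Psi_ze_{\alpha'}-\nabla\Psi_z\cdot\nabla e_{\alpha'})\,d\mu.
\end{equation}
The functions $c_{\alpha'}$ are entire. They are bounded by $e^{-P+o(P)}$ on $|z|\leq4\lambda$, because $|h|\leq\lambda^Ce^{-P}$ on $\Sigma$. Integration in $y$ shows that $c_{\alpha'}=0$ unless $\alpha'\in I'\cup\{\alpha\}$.

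\medskip
\textit{Step 2: isolating the mode $\alpha$.} Consider the polynomial
$$
g(z)=\prod_{\alpha'\in I'}(z-E_{\alpha'}).
$$
By Lemma~\ref{lem:freq}(2) and~\eqref{eq:S4} its degree is $\ll P$. Hence $|g|\leq e^{o(P)}$ on $|z|\leq4\lambda$. At $z=E_\alpha$ each factor with $m'\neq m$ has modulus at least $\lambda^{-3}$. By Lemma~\ref{lem:spec} there are at most $CK$ factors with $m'=m$, and each has modulus at least $\lambda^{-C}e^{-CK}$. Since $K^2\ll P$, we get $|g(E_\alpha)|\geq e^{-o(P)}$.

Apply $g(A)$ to the sum in~\eqref{eq:relation}. By~\eqref{eq:calculus} and Lemma~\ref{lem:N}, the vector $(gc_{\alpha'})(A)w_{\alpha'}$ differs from $(gc_{\alpha'})(E_{\alpha'})w_{\alpha'}$ by a negligible amount. The latter vanishes for $\alpha'\neq\alpha$. Therefore $c_\alpha(E_\alpha)w_\alpha$ is negligible.

\medskip
\textit{Step 3: size of the coupling.} It remains to show that
\begin{equation}
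\label{eq:coupling}
\|\eps\,De_\alpha\|_{\Sigma_+}\leq\lambda^C|c_\alpha(E_\alpha)|.
\end{equation}
Put $q=|n-m|\in S_+$, so that $q\leq2|m|$. Write $\psi=\psi(\cdot,E_\alpha)$ and $\phi=\phi_{m,l}$. We may assume that $\phi>0$ on $[x_3,x_1]$. Since $h_q$ vanishes for $x<0$ and $nm<0$,
$$
c_\alpha(E_\alpha)=\sqrt{\frac\pi2}\int_{x_3}^{x_1}h_q\left(\theta E_\alpha\psi\phi-\psi'\phi'+|nm|f^2\psi\phi\right)\varrho\,dx.
$$
On this interval~\eqref{eq:forbidden} gives $\psi\geq1$, $\psi'\geq0$ and $|nm|f^2\geq1$, while $\phi'<0$ by Lemma~\ref{lem:spec}(4). All three terms are non-negative, and so
$$
c_\alpha(E_\alpha)\geq c\int_{x_3}^{x_1}h_q\phi\,dx.
$$

Let $\bar x$ be a point where $\eps\phi$ attains its maximum on $[x_3,x_1]$. By Lemma~\ref{lem:spec}(4),
$$
(\log\eps\phi)'\leq px^{-p-1}-c|m|x^k,\qquad|(\log\eps\phi)'|\leq\lambda^C.
$$
The first bound is negative for $x>C|m|^{-1/\nu}$. Also $x_3\leq|m|^{-1/\nu}$, because $|m|\leq C\lambda^a$ and $x_3\ll x_2$. Hence $\bar x\leq C|m|^{-1/\nu}$. Since $sp>\nu$ and $|m|$ is large, it follows that $h_q=\eps$ on $(0,2\bar x]$. The second bound now gives $\int_{x_3}^{x_1}h_q\phi\,dx\geq\lambda^{-C}(\eps\phi)(\bar x)$. On the other hand $De_\alpha\leq C|m|\phi$ on $\Sigma_+$, so the left hand side of~\eqref{eq:coupling} is at most $\lambda^C(\eps\phi)(\bar x)$.
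\end{proof}

We sum the estimate of Lemma~\ref{lem:mode} over both signs and over the at most $\lambda^2$ elements of $I$. Thus $\|\eps\,DW_I\|_\Sigma$ is negligible, and by Lemma~\ref{lem:rest} so is $\cN$. This contradiction proves Proposition~\ref{prop:main} and completes the proof of Theorem~\ref{thm:main}.

\section{Obstruction at step four and higher}
\label{sec:obstruction}

At higher step there are too many modes for the elliptic region to transmit, whatever the coefficients are. We make this precise with a determinant argument, of the kind used by Li~\cite{Li} and by Colding and Minicozzi~\cite{CM} to count harmonic functions of polynomial growth.

Assume the hypotheses of Theorem~\ref{thm:obstruction}. Let $\cC$ be a collar of $\cZ_0$ whose closure meets neither $\overline\omega$ nor $\cZ\setminus\cZ_0$. Choose finitely many smooth vector fields $Y_i$ which vanish on $\cC$ and span the tangent plane at every point of $\cZ\setminus\cZ_0$. The operator
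$$
\tilde L=L+\sum Y_i^*Y_i
$$
coincides with $L$ on $\cC$ and is elliptic outside $\cZ_0$. In this section $\cE_\lambda$, $U$ and $\nabla$ refer to $\tilde L$. Formulas~\eqref{eq:system} and~\eqref{eq:cacc} remain valid. Put $N(\lambda)=\dim\cE_\lambda$.

\begin{proposition}
\label{prop:count}
There is a constant $C_0$, independent of $T$, such that if~\eqref{eq:obs} holds for $L$ in time $T$, then
$$
\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^2}\leq C_0T(1+T).
$$
\end{proposition}

\begin{proof}
Let $\zeta\in C_c^\infty(\cC)$ be equal to one near $\cZ_0$, and put $\cK=\supp(1-\zeta)$. By Sard's theorem there is a smooth function $b$ on $M$ without critical values in $[-1,1]$, such that $b<0$ on $\cK$ and $b>1$ on $\cZ_0$. For $J=\lceil11T\lambda\rceil$ define quadratic forms on $\cE_\lambda$ by
$$
Q_i(u)=\|U\|^2_{\Omega_i},\qquad\Omega_i=\{b<i/J\},\qquad0\leq i\leq J.
$$
Clearly $Q_0(u)\leq\dots\leq Q_J(u)\leq2\|u\|_M^2$.

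\medskip
\textit{Step 1: lower bound for $Q_0$.} Let $u(t)=e^{-t\tilde L}u=\sum_j(-2t\lambda)^jU_j/j!$. By~\eqref{eq:cacc},
\begin{equation}
\label{eq:onK}
\|u(t)\|_\cK+\|\nabla u(t)\|_\cK\leq C\sqrt\lambda\,e^{2T\lambda}Q_0(u)^{1/2},\qquad0\leq t\leq T.
\end{equation}
The function $v(t)=\zeta u(t)$ vanishes on $\omega$ and solves $\p_tv+Lv=[L,\zeta]u(t)$. By Duhamel's formula, $\|v(t)-e^{-tL}v(0)\|_M$ is at most $CT$ times the right hand side of~\eqref{eq:onK}. Applying~\eqref{eq:obs} to $v(0)$ therefore bounds $v(T)$, while~\eqref{eq:onK} bounds $u(T)-v(T)$. We get
$$
e^{-T\lambda}\|u\|_M\leq\|u(T)\|_M\leq C_T'\sqrt\lambda\,e^{2T\lambda}Q_0(u)^{1/2}.
$$
Since $11\log2>7$, for large $\lambda$ this implies
\begin{equation}
\label{eq:Q0}
Q_0(u)\geq e^{-7T\lambda}\|u\|_M^2\geq2^{1-J}\|u\|_M^2\geq2^{-J}Q_J(u).
\end{equation}

\medskip
\textit{Step 2: comparison of consecutive forms.} We claim that for each $i<J$ we have $Q_i\leq Q_{i+1}/4$ on a subspace of codimension at most $d=CJ(J+\lambda)$, where $C$ does not depend on $T$. The function
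$$
\rho=\min\left\{\Big(\frac{i+1}J-b\Big)_+,\ \lambda^{-1/2}\right\}
$$
is uniformly Lipschitz for a fixed Riemannian metric on $M$. Let $\kappa>0$ be a small constant. Take a Whitney covering of $\Omega_i$ by balls with centres $z\in\overline{\Omega_i}$ and radii $\kappa\rho(z)$, with overlap bounded independently of $\kappa$. On each ball $\rho$ is comparable to $\rho(z)$, and $b\leq(i+1/2)/J$. By the coarea formula the number of balls is at most
$$
C\kappa^{-2}\int_{\{b\leq(i+1/2)/J\}}\rho^{-2}\,d\mu\leq C\kappa^{-2}(J+\lambda).
$$

Consider the subspace of those $u$ for which $U_0,\dots,U_{J-1}$ have mean zero on every ball. The operator $\tilde L$ is uniformly elliptic on $\{b\leq1\}$. So for such $u$ the Poincar\'e inequality and~\eqref{eq:cacc} give
$$
\sum_{j<J}\|U_j\|^2_{\Omega_i}\leq C\kappa^2\int\rho^2|\nabla U|^2\,d\mu\leq C\kappa^2Q_{i+1}(u).
$$
We fix $\kappa$ so that the last expression is at most $Q_{i+1}(u)/8$. By~\eqref{eq:system} and~\eqref{eq:Q0}, the terms with $j\geq J$ contribute at most $2^{-J}Q_0(u)\leq Q_{i+1}(u)/8$. This proves the claim.

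\medskip
\textit{Step 3: determinants.} Put $N=N(\lambda)$. The forms $Q_i$ are positive definite by~\eqref{eq:Q0}. All eigenvalues of $Q_i$ relative to $Q_{i+1}$ are at most one, and by the min-max principle at least $N-d$ of them are at most $1/4$. Hence
$$
2^{-JN}\leq\frac{\det Q_0}{\det Q_J}=\prod_{i<J}\frac{\det Q_i}{\det Q_{i+1}}\leq4^{-J(N-d)}.
$$
Therefore $N\leq2d$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Fix a non-zero $v\in C_c^\infty(-1,1)$. For large $\lambda$, consider in $\cC$ the functions $v(\sqrt\lambda\,x)g(y)$, where $g$ is a trigonometric polynomial of degree at most $\lambda^{r/2}$. On their support $f^2\leq C\lambda^{1-r}$, so their Rayleigh quotients are at most $C\lambda$. By the min-max principle $N(\lambda)\geq c\lambda^{r/2}$ for large $\lambda$. If $r\geq5$, this contradicts Proposition~\ref{prop:count} for every $T$. If $r=4$, observability in time $T$ forces $T(1+T)\geq c/C_0$.
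\end{proof}

\section{Conclusions and open questions}
\label{sec:final}

For smooth coefficients the minimal time is not determined by the almost-Riemannian metric. In Example~\ref{ex:torus} with $r=3$, and with $\omega$ away from the singular circle, it is infinite for the density $dx\,dy$ and zero for $(1+\eta h)\,dx\,dy$, however small $\eta>0$ is. The two operators have the same principal symbol, and their coefficients have the same Taylor series along $\cZ$.

Several questions remain. At step four Theorem~\ref{thm:obstruction} gives a positive minimal time, and we do not know whether it can be finite. At step three the Gevrey order $s=3/2$ is covered neither by Theorem~\ref{thm:main} nor by the Gevrey result of~\cite{BHT} quoted in the introduction.

Proposition~\ref{prop:main} concerns functions which vanish on both sides of a collar. This is why $\omega$ has to meet every component of $M\setminus\cZ$, and observation from only one side of a separating circle would need a further argument. Finally, rotational symmetry was used to separate variables in the unperturbed operator. It would be interesting to know whether every smooth structure of step at most three, including those with tangency points, admits a density with zero minimal time.

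\end{document}
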